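\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand\Mf{M_{\rm few}}
\newcommand\Mm{M_{\rm many}}

\title{Genus sequences of arbitrary shape\\ and log-convexity in triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The genus sequence of a graph counts its $2$-cell embeddings in the orientable surface of each genus. Mohar showed that this sequence need not be log-concave, and conjectured that it is log-concave whenever the graph triangulates a surface. We disprove this conjecture: every orientable surface, the sphere included, has $4$-connected triangulations for which log-concavity fails at arbitrarily many terms. We also prove that, up to geometric rescaling and an arbitrarily small error, every finite positive sequence is the entire genus sequence of a planar graph. Finally, every pattern of log-concave and log-convex terms occurs at the start of the genus sequence of a $4$-connected graph of any prescribed genus.
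\end{abstract}

\section{Introduction}

Given a connected graph $G$, write $a_h(G)$ for the number of its $2$-cell embeddings in the orientable surface of genus $h$, where embeddings with the same rotation system are regarded as equal. These numbers form the \emph{genus sequence} of $G$. Its systematic study goes back to Gross and Furst \cite{GF}, and it is closely tied to the enumeration of maps \cite{LZ}. By a theorem of Duke \cite{Duke}, $a_h(G)>0$ exactly when $h$ lies between the genus and the maximum genus of $G$. For $h$ strictly between these two values, put
$$
  R_h(G)=\frac{a_{h-1}(G)\,a_{h+1}(G)}{a_h(G)^2}.
$$
The term $a_h$ is \emph{strictly log-convex} if $R_h>1$ and \emph{strictly log-concave} if $R_h<1$.

Gross, Robbins, and Tucker \cite{GRT} conjectured in 1989 that $R_h\le1$ always holds, and many families of graphs were found to agree (see \cite{GMTW}). The conjecture was refuted by Mohar \cite[Theorem 3]{Mohar}. For all $g$ and $k$, he constructed a $4$-connected graph of genus $g$ in which $a_{g+1},a_{g+3},\dots,a_{g+2k-1}$ are strictly log-convex. He also outlined a variant with $k$ consecutive such terms, beginning at $a_{g+k}$ \cite[Theorem 9]{Mohar}. More recently, Chen and Yang \cite{CY} found $2$-connected subcubic outerplanar graphs with a strictly log-convex term, and showed that the zeros of genus polynomials are dense in the complex plane. Mohar proposed two replacements for the original conjecture. One says that genus sequences are unimodal. The other is the following.

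\begin{conjecture}[Mohar {\cite[Conjecture 11]{Mohar}}]\label{conj:tri}
If $G$ triangulates a surface, then its genus sequence is log-concave.
\end{conjecture}

We prove three theorems. The first controls the whole sequence and shows that the ratios $R_h$ are subject to no restriction: for graphs of maximum genus $n$, the vectors $(R_1,\dots,R_{n-1})$ are dense in $[0,\infty)^{n-1}$.

\begin{theorem}\label{thm:whole}
Let $n\ge1$, and let $b_0,\dots,b_n$ and $\varepsilon$ be positive reals. For every sufficiently large $\lambda$ there are a constant $C>0$ and a $2$-edge-connected planar graph $G$ of maximum degree at most $4$ and maximum genus $n$ such that
$$
  (1-\varepsilon)\,C\lambda^hb_h\le a_h(G)\le(1+\varepsilon)\,C\lambda^hb_h\qquad(0\le h\le n).
$$
\end{theorem}

The second contains both of Mohar's theorems. It prescribes the direction and the exponential size of the deviation at every term, starting with the first possible one.

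\begin{theorem}\label{thm:4conn}
Let $g\ge0$ and $k\ge1$ be integers and let $\theta_1,\dots,\theta_k$ be reals. For all large $L$ there is a $4$-connected graph $G_L$ of genus $g$ with $O(L)$ vertices such that
$$
  \log_2R_{g+r}(G_L)=\theta_rL+O(\log L)\qquad(1\le r\le k).
$$
\end{theorem}

The third disproves Conjecture \ref{conj:tri} on every orientable surface. Its proof uses a different mechanism and is the main work of the paper.

\begin{theorem}\label{thm:tri}
For all $g\ge0$ and $k\ge1$, the orientable surface of genus $g$ has a $4$-connected triangulation whose genus sequence has at least $k$ strictly log-convex terms.
\end{theorem}

The unimodality conjecture is not decided here; we return to it in the last section.

The graphs in these theorems are simple, and terminology follows \cite{MT}. An \emph{embedding} $\Pi$ means a rotation system. Its genus is $\gamma(\Pi)$ and its number of faces is $f(\Pi)$. For disconnected graphs both are summed over the components, and an isolated vertex has one face. Inserting an edge changes $f$ by one and raises $\gamma$ by $0$ or $1$. In particular, the genera that $\Pi$ induces on disjoint subgraphs add up to at most $\gamma(\Pi)$. The symbols $L^{O(1)}$ and $e^{o(L)}$ allow exponents of either sign, and $x!$ means $\Gamma(x+1)$.

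\section{Every shape is attainable}\label{sec:whole}

For a set $A$ of edges of a multigraph with vertex set $V$, let $\omega(A)$ be the number of components of $(V,A)$ and let $\beta(A)=|A|-|V|+\omega(A)$ be its cycle rank.

The constructions in this section and the next are built on the \emph{fan} $H_n$. It has vertices $v_0,\dots,v_n$ and edges $e_i=v_{i-1}v_i$ and $e_i'=v_0v_i$ for $1\le i\le n$. It is planar and $2$-edge-connected, with cycle rank $n$. For $0\le j\le n$, the set $A_j=\{e_1,e_1',\dots,e_j,e_j'\}$ has cycle rank $j$.

\begin{lemma}\label{lem:fan}
If $A\subseteq E(H_n)$ and $\beta(A)\ge j$, then $|A|\ge2j$, with equality only for $A=A_j$.
\end{lemma}

\begin{proof}
Let $U$ be the set of indices $i$ for which $A$ contains $e_i$ or $e_i'$. One such edge for each $i\in U$ gives a forest, so $\beta(A)\le|A|-|U|\le|A|/2$. If equality holds throughout, then $A$ contains both $e_i$ and $e_i'$ for all $i\in U$, and the component of $v_0$ consists of $v_0$ and the vertices $v_i$, $i\in U$. This component contains $v_{i-1}$ whenever $i\in U$, so $U$ is an initial segment.
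\end{proof}

Our next tool comes from the necklaces of Gross, Klein, and Rieper \cite{GKR}. A \emph{link} is a triangle with an entry vertex and an exit vertex. It has \emph{type I} if these are distinct and \emph{type II} if they coincide. To replace an edge $uv$ by a \emph{chain}, take a sequence of disjoint links, and join $u$ to the first entry, each exit to the next entry, and the last exit to $v$. A chain without links is the edge itself.

In an embedding, a link is \emph{blocked} if the two joining edges at it lie on different sides of its triangle. A chain is \emph{intact} if it has no blocked link. In a uniformly random embedding, links are blocked independently, with probability $1/2$ for type I and $1/3$ for type II. So a chain with $i$ links of type I and $j$ of type II is intact with probability $2^{-i}(2/3)^j$.

\begin{lemma}\label{lem:chain}
Let $G$ arise from a connected multigraph $H=(V,E)$ by replacing edges with chains. Given an embedding $\Pi$ of $G$, let $A\subseteq E$ be the set of edges with intact chains, and let $\Pi_A$ be the embedding of $(V,A)$ given by the rotations at $V$. Then
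$$
  \gamma(\Pi)=\beta(E)-\beta(A)+\gamma(\Pi_A).
$$
\end{lemma}

\begin{proof}
A link that is not blocked bounds a triangular face, and the other facial walks pass through it. A blocked link sends each facial walk back in the direction it came from. Thus an intact chain with $\ell$ links contains $\ell$ faces and otherwise acts as an edge. A chain with $\ell$ links, $b\ge1$ of them blocked, contains $\ell-b$ triangular faces and $b-1$ faces between consecutive blocked links, and otherwise acts as a deleted edge.

If $G$ has $\Lambda$ links in all, then $f(\Pi)=f(\Pi_A)+\Lambda-|E\setminus A|$ and $|V(G)|-|E(G)|=|V|-|E|-\Lambda$. Euler's formula gives
$$
  2-2\gamma(\Pi)=2\omega(A)-2\gamma(\Pi_A)-2|E\setminus A|.
$$
Since $\beta(E)-\beta(A)=|E\setminus A|+1-\omega(A)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
Expand the vertex $v_0$ of $H_n$ into a path $Q$ whose $n+1$ vertices receive the edges $e_1,e_1',e_2',\dots,e_n'$ in this order. The result is planar, subcubic and $2$-connected, and $\beta(A\cup E(Q))$ equals the cycle rank of $A$ in $H_n$. Keep the edges of $Q$, and replace each $e\in E(H_n)$ by a chain that is intact with probability $t_e$. Call the resulting graph $G$.

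Let $p_j>0$ be the probability that a uniformly random embedding of the spanning subgraph with edge set $A_j\cup E(Q)$ has genus $0$. It does not depend on the chains. Since $\log2/\log3$ is irrational, the gaps between the logarithms of the numbers $2^{-i}(2/3)^j$ tend to zero. Hence, as $\lambda\to\infty$, we can choose the chains so that
$$
  t_{e_j}\sim\lambda^{-1/2},\qquad t_{e_j'}\sim\lambda^{-1/2}\,\frac{p_{j-1}\,b_{n-j}}{p_j\,b_{n-j+1}}\qquad(1\le j\le n).
$$

By Lemma \ref{lem:chain}, no embedding of $G$ has genus above $n$, and genus $n-j$ requires the set $A\subseteq E(H_n)$ of intact chains to satisfy $\beta(A)\ge j$. By Lemma \ref{lem:fan}, either $A=A_j$ or $|A|>2j$. The second case has probability $O(\lambda^{-j-1/2})$. In the first case the genus is $n-j$ with conditional probability $p_j$. As $p_0=1$, the proportion of embeddings of genus $n-j$ is
$$
  (1+o(1))\,p_j\prod_{e\in A_j}t_e=(1+o(1))\,\lambda^{-j}\,b_{n-j}/b_n .
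$$
This proves the theorem.
\end{proof}

\begin{corollary}\label{cor:signs}
For every $n\ge2$ and $S\subseteq\{1,\dots,n-1\}$ there is a $2$-connected subcubic planar graph of maximum genus $n$ with $R_h>1$ for $h\in S$ and $R_h<1$ for all other $h\in\{1,\dots,n-1\}$.
\end{corollary}

\begin{proof}
Use only links of type I. Each $t_e$ can still be chosen within a factor $2$ of its target, so for large $\lambda$ the ratio $a_h/a_{h-1}$ is within a factor $5$ of $\lambda b_h/b_{h-1}$. Let $b_{h-1}b_{h+1}/b_h^2$ be $100$ for $h\in S$ and $1/100$ otherwise.
\end{proof}

\section{Any pattern occurs in 4-connected graphs}

A \emph{strip} of length $\ell$ has vertices $y_0,\dots,y_{\ell+1}$ and all edges $y_iy_{i+1}$ and $y_iy_{i+2}$. It is the union of the triangles $\Delta_i=y_{i-1}y_iy_{i+1}$, $1\le i\le\ell$. Strips are the antiprismatic paths of \cite{Mohar}. The idea that a long strip has exponentially many embeddings once it is placed on a handle is Mohar's, as is the use of strips of unequal lengths. We arrange the strips along the fan and count by a different argument.

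\begin{lemma}\label{lem:strip}
A strip of length $\ell\ge1$ has $2^{\ell-1}$ embeddings of genus $0$. In at most two of them every $\Delta_i$ is facial.
\end{lemma}

\begin{proof}
Use induction on $\ell$. Before $y_{\ell+1}$ is added, the strip is $2$-connected and $y_\ell$ has degree $2$. So $y_{\ell+1}$ can be placed in exactly two faces, in one way each. One of these faces is bounded by $\Delta_{\ell-1}$, and for $\ell\ge3$ choosing it makes $\Delta_{\ell-1}$ nonfacial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4conn}]
Let $n=k+1$ and $E=E(H_n)$. Put $u_r=\theta_1+\dots+\theta_{r-1}$ for $1\le r\le n$, fix $K>2\sum_r|u_r|$, and assign the lengths
$$
  \ell(e_{n+1-r})=\lfloor KL\rfloor,\qquad \ell(e'_{n+1-r})=\lfloor(K+u_r)L\rfloor .
$$
For $B\subseteq E$ write $\ell(B)=\sum_{e\in B}\ell(e)$, and let $m_r=\ell(E\setminus A_{n-r})$. By Lemma \ref{lem:fan} and the choice of $K$, for large $L$ we have
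\begin{equation}\label{eq:mr}
  m_r=\max\{\ell(E\setminus A):\beta(A)\ge n-r\},\qquad m_r-m_{r-1}=(2K+u_r)L+O(1).
\end{equation}

Replace each vertex of $H_n$ by a \emph{core}. This is a stack of $2g+2$ cycles of length $2n+2$, in which consecutive cycles are joined so as to form an antiprism. A core is planar. It is $4$-connected, because antiprisms are $4$-connected and consecutive ones share at least four vertices. Replace each edge $e$ of $H_n$ by a strip of length $\ell(e)$, identifying its end edges $y_0y_1$ and $y_{\ell(e)}y_{\ell(e)+1}$ with edges of the outer cycles of the two corresponding cores. We use pairwise disjoint edges of the cores and follow a plane drawing of $H_n$, so that the result $G^0$ is a plane graph.

To obtain $G=G_L$, choose $g$ disjoint antiprisms in one core, and add to each a chord between two vertices that have no common face in the antiprism. Since a $3$-connected planar graph has an essentially unique plane embedding, this creates $g$ disjoint nonplanar subgraphs. Hence $G$ has genus exactly $g$.

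To see that $G$ is $4$-connected, delete at most three vertices. Every core stays connected. Every strip that loses at most one vertex still connects its two cores. At most one strip loses more, and $H_n$ is $2$-edge-connected, so all cores remain in one component. In the exceptional strip, a surviving vertex reaches a core unless two consecutive vertices are deleted on each side of it, and that takes four vertices.

For $0\le r\le n$, let $N_r$ be the number of embeddings of $G$ of genus at most $g+r$.

\begin{claim}\label{cl:low}
$N_r\ge2^{m_r}$.
\end{claim}

\begin{proof}
Let $B=E\setminus A_{n-r}$, so that $|B|=2r$. Delete from $G^0$ the vertices of the strips in $B$ that do not belong to cores. This leaves $r+1$ plane components, which we place on separate spheres.

Rebuild a deleted strip of length $\ell$ from both ends, one vertex at a time, until each of the two parts ends with its own copy of $\Delta_{\lfloor\ell/2\rfloor}$. This takes $\ell+1$ steps. Each new vertex is joined to both ends of an existing edge, and we draw it next to that edge, on either side. The last triangle of each part then bounds a face, and changing the last choice reverses the direction in which this face is traversed. So for $2^\ell$ of the $2^{\ell+1}$ choices, we can remove the two faces and identify their boundaries consistently with the orientations.

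Doing this for all strips in $B$ gives $2^{m_r}$ embeddings of $G^0$. They are distinct, since the choices can be read off from the induced embeddings of the parts. Their genus is $|B|-(r+1)+1=r$. Adding the chords raises the genus by at most $g$.
\end{proof}

\begin{claim}\label{cl:up}
$N_r\le L^{O(1)}2^{m_r}$.
\end{claim}

\begin{proof}
Let $\Pi$ have genus at most $g+r$. In a strip of length $\ell$, call $\Delta_i$ ($3\le i\le\ell-2$) \emph{splitting} if its three edges to earlier vertices lie on one side of it and its three edges to later vertices lie on the other. Let $B$ be the set of edges of $H_n$ whose strips contain a splitting triangle, and let $A=E\setminus B$.

Cut the surface along one splitting triangle in each strip of $B$, and cap the holes with disks. The Euler characteristic rises by $2|B|$. The new surface has $\omega(A)$ components, and its total genus is at least $g$ because it contains the $g$ nonplanar subgraphs. Hence
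$$
  \gamma(\Pi)\ge g+|B|+1-\omega(A)=g+n-\beta(A).
$$
By (\ref{eq:mr}), $\ell(B)\le m_r$.

Now fix $B$ and consider one strip. Partition $y_2,\dots,y_{\ell-1}$ greedily into maximal intervals on which $\Pi$ induces genus $0$. The union of two consecutive intervals has positive genus, so there are at most $2(g+r)+1$ intervals and $L^{O(1)}$ possible partitions. All but $O(1)$ of the vertices have their four neighbours in their own interval. Lemma \ref{lem:strip} therefore leaves at most $L^{O(1)}2^\ell$ choices for the rotations along the strip.

If an interval contains $y_{i-3},\dots,y_{i+3}$, then its vertices before $\Delta_i$ induce a connected subgraph, and so do those after $\Delta_i$. Thus $\Delta_i$ is either splitting or facial in the interval. For a strip outside $B$, trim two vertices from each end of every interval and apply the second part of Lemma \ref{lem:strip}. This leaves only $L^{O(1)}$ choices. Finally, there are $O(1)$ choices for $B$ and for the rotations in the cores.
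\end{proof}

By (\ref{eq:mr}) and the two claims, $N_{r-1}=o(N_r)$ for $r\ge1$. So $\log_2a_{g+r}=m_r+O(\log L)$ for $0\le r\le n$. Since $m_{r+1}-2m_r+m_{r-1}=\theta_rL+O(1)$, the proof is complete.
\end{proof}

\section{Triangulations with many log-convex terms}

Throughout this section $L\to\infty$, and all graphs have $O(L)$ vertices and edges. For $z\ge1$, let $Z(G;z)=\sum_\Pi z^{f(\Pi)}$. Let $f_z(G)$ be the number of faces of a random embedding in which $\Pi$ has probability $z^{f(\Pi)}/Z(G;z)$.

A sequence of graphs $G_L$ has a \emph{gap} at $z=z(L)$ if there is a constant $\eta>0$ and, for every large $L$, an interval $I$ of length at least $\eta L$ such that
$$
  \Pr[f_z\in I]\le e^{-\eta L},\qquad\Pr[f_z<\min I]\ge e^{-o(L)},\qquad\Pr[f_z>\max I]\ge e^{-o(L)} .
$$
For a connected graph, the probabilities of the values of $f_z$ are proportional to $a_hz^{-2h}$, so a gap rules out log-concavity.

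\begin{lemma}\label{lem:stable}
Let $1\le z=O(L)$.
\begin{itemize}
\item[(a)] Adding or deleting $O(1)$ edges and isolated vertices changes $Z(G_L;z)$ by a factor $L^{O(1)}$ and preserves a gap at $z$.
\item[(b)] Suppose that $G_L$ has a gap at $z$ with constant $\eta$, and that $f_z(G_L')$ lies in an interval of length $\eta L/4$ with probability $1-e^{-\Omega(L)}$. Then the disjoint union of $G_L$ and $G_L'$ has a gap at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
When an edge is added, each embedding has between $1$ and $O(L^2)$ extensions, and $f$ changes by one. This gives (a), after shortening $I$ by $O(1)$ and decreasing $\eta$. In (b), the two face counts are independent. If the two intervals are $[x,y]$ and $[x',y']$, use $[x+y',y+x']$ for their sum.
\end{proof}

Take a plane theta graph whose three paths have $L$ inner vertices each. Put a \emph{hub} in each of its three faces and join it to the $d=2L+2$ vertices of that face. The result $T_L$ is a plane triangulation. All its triangles are facial, so it is $4$-connected.

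\begin{theorem}\label{thm:gap}
There are a constant $C$ and numbers $z_L$ with $11L\le z_L\le CL$ and $z_{L+1}/z_L\to1$ such that $T_L$ has a gap at $z_L$.
\end{theorem}

The gap separates embeddings in which faces rarely pass from one hub to another from those in which they often do. Faces that visit all three hubs make the change between these regimes abrupt, much as a cubic term does in the mean-field Potts model \cite{Wu}. The proof does not use this analogy.

\begin{proof}
Call the edges at the hubs \emph{spokes}, and let $X$ be the set of all $3d$ spokes. A spoke $x$ at the $i$th hub has \emph{colour} $\chi(x)=i$. Let $\rho$ denote a choice of rotations at the vertices of the theta graph. It embeds the theta graph with at most three faces and places each spoke in a corner of one of them. Let $\pi=\pi_\rho$ send each spoke to the next one along its face. Then $\pi$ has at most three cycles.

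Let $Y$ be the group of colour-preserving permutations of $X$, and let $Y^*$ consist of those with one cycle in each colour. The embeddings of $T_L$ are the pairs $(\rho,\sigma)$ with $\sigma\in Y^*$. Their faces that contain spokes correspond to the cycles of $\sigma\pi$. So if $c=c(\rho,\sigma)$ is the number of these cycles, then $c\le f\le c+2$. It is easier to sum over all of $Y$, and we put
$$
  W_\rho(z)=\sum_{\sigma\in Y}z^{c(\rho,\sigma)} .
$$
We first show that little is lost by doing so.

\begin{claim}\label{cl:transfer}
Uniformly in $\rho$ and in $1\le z=O(L)$, we have $\sum_{\sigma\in Y^*}z^{c(\rho,\sigma)}\ge e^{-o(L)}W_\rho(z)$.
\end{claim}

\begin{proof}
Choose $\sigma\in Y$ with probability proportional to $z^c$, and let $\tau=\sigma\pi$. Divide $X$ into nine classes $X_t$ according to the pair $(\chi(x),\chi(\pi x))$. The condition $\sigma\in Y$ says that $\chi(\tau x)=\chi(\pi x)$ for all $x$. Hence the law of $\tau$ is invariant under conjugation by permutations that preserve every class.

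We bound the expected number of cycles of $\sigma$ of length at most $\ell$. The preimage $S$ of such a cycle under $\pi$ satisfies $\tau(S)=\pi(S)$. For at most three cycles of $\sigma$ does $S$ contain a whole cycle of $\pi$.

Fix any set $S$ with $|S|\le\ell$ that contains no cycle of $\pi$. Put $U=\pi(S)\setminus S$, $u_t=|U\cap X_t|$ and $s_t=|S\cap X_t|$. Conjugating by class-preserving permutations that fix $S$ pointwise shows that all subsets of $X\setminus S$ with the same class sizes as $U$ are equally likely to be $\tau(S)\setminus S$. Therefore
$$
  \Pr[\tau(S)=\pi(S)]\le\prod_t\binom{|X_t|-s_t}{u_t}^{-1}\le4^\ell\prod_t\binom{|X_t|}{u_t}^{-1}.
$$
Here we used $\binom nu/\binom{n-s}u\le\binom{u+s}u\le2^{u+s}$ for $n-s\ge u$. The set $S$ is a union of segments of cycles of $\pi$, each followed by an element of $U$. So each $U$ comes from at most $2^\ell$ sets $S$. Summing over $U$ and over the vectors $(u_t)$, we find that $\sigma$ has on average at most $3+(\ell+1)^98^\ell$ cycles of length at most $\ell$.

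Taking $\ell=\lfloor\frac16\log_2L\rfloor$ shows that $\sigma$ has $O(L/\log L)$ cycles on average. By Markov's inequality and the pigeonhole principle, there are $j_1,j_2,j_3=O(L/\log L)$ such that the permutations with exactly $j_i$ cycles of colour $i$ contribute at least $W_\rho(z)/(2d^3)$.

Take such a permutation. In each colour $i$, cut every cycle before its least element (in a fixed order of $X$), and concatenate the pieces in any of the $(j_i-1)!$ cyclic orders. This gives an element of $Y^*$. It multiplies $\sigma$ by a $j_i$-cycle in each colour, so $c$ drops by less than $j_1+j_2+j_3$. Each element of $Y^*$ arises from at most $\prod_i\binom d{j_i}$ permutations, since the cuts determine $\sigma$. The claim follows, because for $1\le j=o(L)$,
$$
  \frac{(j-1)!}{\binom djz^j}\ge\frac1j\Bigl(\frac{j^2}{e^2dz}\Bigr)^j\ge e^{-o(L)} .\qedhere
$$
\end{proof}

Let $D_\rho$ be the digraph on $\{1,2,3\}$ with an arc from $\chi(x)$ to $\chi(\pi x)$ for every spoke $x$ for which these colours differ. Each vertex $i$ has equal indegree and outdegree, say $q_i$. Let $q=q(\rho)=q_1+q_2+q_3$ be the number of arcs.

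For such a digraph $D$, a choice of bijections from entering to leaving arcs at all vertices partitions the arcs into circuits. Summing $z^{\text{number of circuits}}$ over all choices gives the \emph{circuit partition polynomial} $J(D;z)$ of Martin and Las Vergnas; see \cite{EM}. Define
$$
  P(z)=\prod_{j=0}^{d-1}(z+j)^3,\qquad M_\rho(z)=J(D_\rho;z)\Big/\prod_{i=1}^3\prod_{j=0}^{q_i-1}(z+j).
$$
The same normalization of $J$ appears in the work of Moore and Russell \cite{MR}.

\begin{claim}\label{cl:M}
We have $W_\rho(z)=P(z)M_\rho(z)$. For $z\ge3d$, the function $z^{q/4}M_\rho(z)$ is nonincreasing and $M_\rho(z)\le2^{3d}$.
\end{claim}

\begin{proof}
Add to $D_\rho$ a loop at $\chi(x)$ for each $x$ with $\chi(x)=\chi(\pi x)$. By definition, $W_\rho$ is the circuit partition polynomial of this larger digraph. A new loop at a vertex of indegree $j$ either forms its own circuit or is inserted after one of $j$ arcs, so it multiplies $J$ by $z+j$. This proves the identity.

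Since $D_\rho$ has no loops, $J(D_\rho;z)$ has degree at most $q/2$. Its coefficients are nonnegative, so for $z\ge3d$,
$$
  z\,\frac{M_\rho'(z)}{M_\rho(z)}\le\frac q2-\frac{qz}{z+d}\le-\frac q4 .
$$
Summing over all permutations of the arcs gives $J(D_\rho;z)\le(z+q)^q\le(2z)^q$, and the last assertion follows.
\end{proof}

Walk along the inner vertices of one of the three paths, and record the colours of the spokes on the left and on the right. This gives two words in two letters, say $u$ and $v$. Up to reversal, each word lists the colours along a segment of a cycle of $\pi$. Every \emph{change}, meaning a pair of distinct consecutive letters, therefore gives an arc of $D_\rho$. The six words of the three paths account for all arcs but at most $12$.

\begin{claim}\label{cl:words}
Consider the $6^L$ choices of rotations at the inner vertices of one path.
\begin{itemize}
\item[(i)] At most $L^{O(1)}(11L)^{s/2}/(s/2)!$ of them have exactly $s$ changes, uniformly in $s$.
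\item[(ii)] For $m\le L/2$, at least $\binom{L-m}m11^m$ of them have between $2m-2$ and $2m$ changes.
\end{itemize}
\end{claim}

\begin{proof}
Prefix the left word with $u$ and the right word with $v$. This adds at most two changes. The six rotations at a vertex append
$$
  (u,v),\quad(v,u),\quad(uv,\emptyset),\quad(vu,\emptyset),\quad(\emptyset,uv),\quad(\emptyset,vu)
$$
to the two words. If the last letters were $(u,v)$, these add $0,2,1,2,2,1$ changes. If they were $(u,u)$, these add $1,1,1,2,1,2$ changes. Use two states, ``last letters different'' and ``last letters equal'', and let $y$ mark the changes. The transfer matrix is
$$
  \mathbf A=\begin{pmatrix}1+3y^2&2y\\4y&2y^2\end{pmatrix}.
$$

For $0<y\le1$, the vector $\mathbf w=(1,4y)^T$ satisfies $\mathbf{Aw}\le(1+11y^2)\mathbf w$ and $(1,1)^T\le\mathbf w/y$. So the number in (i) is at most $y^{-s-3}e^{11Ly^2}$. We may assume $s\le2L$. Taking $y^2=(s+3)/(22L)$ and applying Stirling's formula proves (i).

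From the first state there is one step with no change. There are also $3+2\cdot4=11$ sequences of two steps that begin with a different step, make two changes in all, and end in the first state. Arranging $m$ such sequences among $L-2m$ steps without change proves (ii).
\end{proof}

The next two claims show that $\sum_\rho M_\rho(z)$ is exponentially large for some $z$ slightly above $11L$, and that those $\rho$ with few arcs are not responsible.

\begin{claim}\label{cl:large}
There is a constant $\alpha\in(0,1)$ such that $\sum_\rho M_\rho(z^+)\ge e^{\Omega(L)}$ for $z^+=(11+\alpha^2)L$.
\end{claim}

\begin{proof}
Let $\alpha$ be small, and put $z=z^+$, $m=\lfloor\alpha^2L\rfloor$, $m'=m-2$ and $t=\lfloor\alpha^3L/20\rfloor$. The constants implied by $O(\cdot)$ below do not depend on $\alpha$. By Claim \ref{cl:words}(ii), there are at least
$$
  \Bigl(\binom{L-m}m11^m\Bigr)^3\ge\frac{(11L)^{3m}}{m!^3}\,e^{-O(\alpha^4L)}
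$$
choices of $\rho$ with between $2m-2$ and $2m$ changes on each path. The two kinds of changes alternate in a word. So for each of these $\rho$, the digraph $D_\rho$ has at least $m'$ arcs in each of the six directions, and $q\le6m+12$.

Fix $m'$ arcs in each direction, and partition the remaining arcs into circuits in any one way. From the fixed arcs form $t$ circuits $1\to2\to3\to1$, another $t$ circuits $1\to3\to2\to1$, and $3(m'-t)$ circuits of length two. This gives
$$
  J(D_\rho;z)\ge\binom{m'}t^6t!^4\,(m'-t)!^3\,z^{3m'-t}\ge m'!^3z^{3m'}\Bigl(\frac{(m'-t)^3}{t^2z}\Bigr)^t\ge m'!^3z^{3m'}e^t .
$$
The last step uses $m'-t\ge\alpha^2L/2$ and $z\le12L$. The denominator of $M_\rho(z)$ is at most $(z+q)^q\le z^{6m+12}e^{O(\alpha^4L)}$. Altogether,
$$
  \sum_\rho M_\rho(z)\ge L^{O(1)}\Bigl(\frac{11L}z\Bigr)^{3m}e^{t-O(\alpha^4L)}\ge L^{O(1)}e^{\alpha^3L/20-O(\alpha^4L)},
$$
which proves the claim when $\alpha$ is small enough.
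\end{proof}

\begin{claim}\label{cl:small}
Let $z^-=(11+\alpha^2/2)L$. There is a constant $\varepsilon>0$ such that $\sum_{q(\rho)\le\varepsilon L}M_\rho(z)\le L^{O(1)}$ for all $z\ge z^-$.
\end{claim}

\begin{proof}
Let $s_1,s_2,s_3$ be the numbers of arcs of $D_\rho$ between the three pairs of colours. We first show that for $q\le z$,
\begin{equation}\label{eq:J}
  J(D_\rho;z)\le z^{q/2}\bigl(1+9(q/z)^{1/6}\bigr)^q\prod_{p=1}^3(s_p/2)!\,.
\end{equation}
Consider the partitions in which exactly $j$ arcs lie in circuits of length at least three. There are $\binom qj$ ways to select these arcs. Suppose that $j_p$ of them join the $p$th pair of colours. The other arcs form $(q-j)/2$ circuits of length two, in at most
$$
  \prod_p\Bigl(\frac{s_p-j_p}2\Bigr)!\le\prod_p\frac{(s_p/2)!}{(j_p/2)!}\le\Bigl(\frac{6e}j\Bigr)^{j/2}\prod_p(s_p/2)!
$$
ways. Here we used $x!\,y!\le(x+y)!$, $x!\ge(x/e)^x$ and the convexity of $x\log x$. At most $\binom jij^{j-i}$ permutations of $j$ objects have $i$ cycles, so the selected arcs contribute at most
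$$
  \sum_{i\le j/3}\binom jij^{j-i}z^i\le2^jj^{2j/3}z^{j/3}.
$$
As $2\sqrt{6e}<9$, the total for this $j$ is at most $\binom qj\bigl(9(q/z)^{1/6}\bigr)^jz^{q/2}\prod_p(s_p/2)!$. Summing over $j$ gives (\ref{eq:J}).

The denominator of $M_\rho(z)$ is at least $z^q$, and each $s_p$ exceeds the number of changes on the corresponding path by at most $12$. Group the choices of $\rho$ by their three numbers of changes. By (\ref{eq:J}) and Claim \ref{cl:words}(i),
$$
  \sum_{q(\rho)\le\varepsilon L}M_\rho(z^-)\le L^{O(1)}\max_{0\le q\le\varepsilon L}\Bigl((11L/z^-)^{1/2}\,(1+9\varepsilon^{1/6})\Bigr)^q .
$$
The base of the power is less than $1$ when $\varepsilon$ is small. Claim \ref{cl:M} extends the bound to all $z\ge z^-$.
\end{proof}

We can now locate the gap. Let $\Mf(z)$ and $\Mm(z)$ be the sums of $M_\rho(z)$ over $q(\rho)\le\varepsilon L$ and over $q(\rho)>\varepsilon L$, respectively. The plane embedding has $q=0$, so $1\le\Mf(z)\le L^{O(1)}$ for $z\ge z^-$. Claims \ref{cl:M}, \ref{cl:large} and \ref{cl:small} give $1\le\Mm(z^+)\le e^{O(L)}$ and
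\begin{equation}\label{eq:decay}
  \Mm(e^\delta z)\le e^{-\delta\varepsilon L/4}\Mm(z)\qquad(z\ge3d,\ \delta\ge0).
\end{equation}
Hence there is a unique $z_L\ge z^+$ with $\Mm(z_L)=1$, and $z_L\le CL$ for some constant $C$. By Claim \ref{cl:transfer},
\begin{equation}\label{eq:Z}
  Z(T_L;z)=e^{o(L)}P(z)\bigl(\Mf(z)+\Mm(z)\bigr)\qquad(1\le z=O(L)).
\end{equation}

Put $z=z_L$ and $\mu=3\sum_{j<d}z/(z+j)$. The function $\delta\mapsto P(e^\delta z)/P(z)$ is the moment generating function of a sum of $3d$ independent Bernoulli variables with total mean $\mu$. By Hoeffding's lemma \cite{Hoeffding} it is at most $e^{\delta\mu+3d\delta^2/8}\le e^{\delta\mu+\delta^2L}$ for all real $\delta$.

Let $\xi=\varepsilon/12$, and fix $0<\delta\le\xi/2$ with $e^{-\delta}z^+\ge z^-$. Give each pair $(\rho,\sigma)$ with $\sigma\in Y$ the weight $z^c$. The pairs with $q\le\varepsilon L$ and $c\le\mu-\xi L$ have total weight at most
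$$
  e^{\delta(\mu-\xi L)}P(e^{-\delta}z)\,\Mf(e^{-\delta}z)\le L^{O(1)}P(z)\,e^{-\delta\xi L/2}.
$$
By (\ref{eq:decay}), the pairs with $q>\varepsilon L$ and $c\ge\mu-2\xi L$ have total weight at most
$$
  e^{-\delta(\mu-2\xi L)}P(e^{\delta}z)\,\Mm(e^{\delta}z)\le P(z)\,e^{-\delta\xi L/2}.
$$
Both bounds remain true when $\sigma$ is restricted to $Y^*$. On the other hand, by Claim \ref{cl:transfer}, the embeddings with $q\le\varepsilon L$ have total weight $e^{o(L)}P(z)$, and so do those with $q>\varepsilon L$. Almost all the weight of the former has $c>\mu-\xi L$, and almost all the weight of the latter has $c<\mu-2\xi L$. Since $c\le f\le c+2$, we obtain a gap with $I=[\mu-2\xi L+2,\ \mu-\xi L]$.

It remains to compare consecutive values of $z_L$. Fix a small $\delta>0$. By (\ref{eq:decay}) and (\ref{eq:Z}), the quotient $Z(T_L;z)/P(z)$ is $e^{o(L)}$ for $z_L\le z=O(L)$, and is at least $e^{\Omega(L)}$ at $z=e^{-\delta}z_L$. The graph $T_{L+1}$ is a subdivision of $T_L$ with six added edges. By Lemma \ref{lem:stable}(a), replacing $L$ with $L\pm1$ changes the quotient only by a factor $L^{O(1)}$. Therefore $z_{L\pm1}>e^{-\delta}z_L$ for large $L$, and $z_{L+1}/z_L\to1$.
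\end{proof}

Theorem \ref{thm:gap} already refutes Conjecture \ref{conj:tri}. To get many log-convex terms, we combine copies of $T_L$ of different sizes.

\begin{proof}[Proof of Theorem \ref{thm:tri}]
We first show by induction on $n$ that there are $L_1,\dots,L_n=\Theta(L)$ with $z_{L_i}\ge2z_{L_{i+1}}$ such that the disjoint union $G_L$ of $T_{L_1},\dots,T_{L_n}$ has a gap at each $z_{L_i}$. For $n=1$ this is Theorem \ref{thm:gap}; let $\eta_0$ be the constant of that gap.

Suppose that the statement holds for $n$, with a common gap constant $\eta$. Choose $\kappa>0$ so small that every integer $L'\in[\kappa L,C\kappa L]$ satisfies $6L'+6\le\eta L/4$ and $2z_{L'}\le z_{L_n}$ for large $L$. Embeddings of $T_{L'}$ have at most $6L'+6$ faces. So by Lemma \ref{lem:stable}(b), adding $T_{L'}$ preserves the $n$ gaps. We must choose $L'$ so that the gap of $T_{L'}$ survives as well.

By Theorem \ref{thm:gap}, as $L'$ runs through its range, $\log z_{L'}$ crosses an interval of length $1$ in steps of size $o(1)$. Let $\varphi(t)=\log Z(G_L;e^t)$. Its derivative is the mean of $f_{e^t}(G_L)$. This is nondecreasing and lies between $0$ and $KL$ for some constant $K$. Divide the interval into $N$ equal parts, where $N$ is a large constant. On one part, $\varphi'$ increases by at most $KL/N$. Choose $L'$ so that $t=\log z_{L'}$ lies in the middle third of that part. For $s=\pm1/(3N)$ we have $\varphi(t+s)-\varphi(t)-s\varphi'(t)\le|s|KL/N$, and Markov's inequality gives
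$$
  \Pr\bigl[\,|f_{e^t}(G_L)-\varphi'(t)|\ge2KL/N\,\bigr]\le2e^{-KL/(3N^2)} .
$$
If $4K/N\le\eta_0\kappa/4$, then Lemma \ref{lem:stable}(b) shows that the union has a gap at $z_{L'}$. This completes the induction.

Take $n=2k$. We turn $G_L$ into one triangulation. For each $i<n$, delete a vertex of degree $4$ from $T_{L_i}$ and one from $T_{L_{i+1}}$, using vertices far apart on the paths. Join the two resulting induced $4$-cycles by the eight edges of an antiprism. This gives a plane triangulation in which all triangles are facial, so it is $4$-connected.

Next we add $g$ handles within $T_{L_1}$. Let $w,w'$ be two of its hubs. Take faces $wxy$ and $w'x'y'$, where $x,y$ are inner vertices of the path not adjacent to $w'$, and $x',y'$ are inner vertices of the path not adjacent to $w$. Replace these two faces by an orientable handle made of six triangles. This adds six of the nine possible edges between the two faces, and we rotate the handle so that $ww'$ is not among them. Do this $g$ times, with different vertices $x,y,x',y'$ each time. The result $G$ is a simple $4$-connected triangulation of the orientable surface of genus $g$. By Lemma \ref{lem:stable}(a), it has a gap at each $z_{L_i}$, with some common constant $\eta>0$.

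The variable $f_z(G)$ takes $O(L)$ values. So for each $i$ there are values $x_i<y_i$ on opposite sides of the $i$th gap, each of probability $e^{-o(L)}$ at $z=z_{L_i}$. Some attainable value between them has probability at most $e^{-\eta L}$. By Duke's theorem the corresponding terms of the genus sequence are all positive. If none of the terms strictly between the two ends were strictly log-convex, the numbers $a_hz^{-2h}$ would be unimodal on this range, which they are not. Hence $G$ has a strictly log-convex term whose embeddings have a number of faces in $(x_i,y_i)$.

Finally, at $z_{L_i}$ the value $x_i$ is at least $e^{-o(L)}$ times as likely as $y_{i+1}$, and at $z_{L_{i+1}}$ the reverse holds. Multiplying these inequalities gives $(z_{L_i}/z_{L_{i+1}})^{x_i-y_{i+1}}\ge e^{-o(L)}$, so $x_i\ge y_{i+1}-o(L)$. Each interval $(x_i,y_i)$ has length at least $\eta L$, and therefore $x_i>y_{i+2}$ for large $L$. The $k$ intervals with odd $i$ are thus pairwise disjoint, and they yield $k$ distinct strictly log-convex terms.
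\end{proof}

\section{In conclusion}

We have not been able to prove or disprove Mohar's conjecture that every genus sequence is unimodal \cite[Conjecture 10]{Mohar}. The sequences of Theorem \ref{thm:whole} are increasing when $\lambda$ is large. Likewise, the gaps behind Theorem \ref{thm:tri} appear only after $a_h$ is multiplied by $z^{-2h}$ for a large $z$. Theorem \ref{thm:whole} does show that unimodality cannot follow from universal inequalities on the ratios $R_h$ alone, since these ratios can be made to approximate those of any positive sequence.

Our triangulations have vertices of large degree, and all our graphs have vertices of degree at most $4$. This leaves two natural cases that our constructions do not reach.

\begin{problem}
Is there a planar triangulation of maximum degree $6$ whose genus sequence is not log-concave? Is there a $5$-connected one, with no restriction on the degrees?
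\end{problem}

\end{document}
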